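\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\ATTN}{\mathsf{ATTN}}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}

\title{Attenuation Against Exponential Capacities:\\ Online Stochastic Matching with Timeouts Beyond $1-1/e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Online Stochastic Matching with Timeouts, buyers are drawn i.i.d.\ from a known distribution. Each is offered a limited number of items, one at a time, until a purchase occurs. Brubach, Sankararaman, Srinivasan and Xu gave a $0.46$-competitive algorithm, and later work reached $1-1/e\approx0.632$.

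We give a polynomial-time algorithm with asymptotic ratio $0.671$ for arbitrary weights, probabilities, timeouts and arrival rates. We also show that no algorithm exceeds $\alpha\approx0.7004$, a constant defined by Feldman and Molina. Two cases are settled exactly. If the purchase probability on an edge depends only on the buyer, the optimal ratio is $\alpha$. If the reward depends only on the item, it is $1-e^{1-e}\approx0.8206$. All of our guarantees rest on one inequality: the adaptive offline optimum is at most the expected value of a configuration LP whose item capacities are independent exponential random variables.
\end{abstract}

\section{Introduction}

A marketplace holds one copy of each item in a set $U$ and serves $n$ buyers in turn. Each buyer independently has type $v\in V$ with probability $r_v/n$, where $r_v>0$ and $\sum_v r_v=n$. A buyer of type $v$ will look at no more than $t_v$ items. When offered item $u$, the buyer purchases it with probability $p_{uv}$, pays $w_{uv}\ge0$ and leaves. The seller knows these parameters and wants to maximize expected revenue.

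This is the \emph{Online Stochastic Matching with Timeouts} problem of Bansal et al.~\cite{Bansal}. The allowed offers form a bipartite graph on $U\cup V$, and making an offer is called \emph{probing} an edge. Probes succeed independently. A buyer is offered each item at most once, only unsold items may be offered, and a successful probe is an irrevocable match.

\xhdr{Related Work.}
Bansal et al.~\cite{Bansal} obtained the ratio $0.12$, and Adamczyk et al.~\cite{AGM} obtained $0.24$. Brubach, Sankararaman, Srinivasan and Xu~\cite{BSSX} introduced vertex-attenuation and reached $0.46$. Fata, Ma and Simchi-Levi~\cite{FMS} reached $1-\ln(2-1/e)\approx0.51$. Using a configuration LP, Brubach, Grammel, Ma and Srinivasan~\cite{BGMS} and Borodin, MacRury and Rakheja~\cite{BMR} obtained $1-1/e$. To our knowledge this is the best previous ratio.

Much more is known when every $p_{uv}$ equals $1$, so that timeouts play no role. For edge weights and arbitrary rates, Yan~\cite{Yan} first passed $1-1/e$. D\"utting, Feldman and Molina~\cite{DFM} then proved that, under Poisson arrivals, the expected maximum-weight matching equals the expected value of a transportation problem with exponential capacities. They deduced the ratio $1-e^{1-e}$ for unit weights, matching the hardness result of Chierichetti et al.~\cite{CGPV}. For edge weights, Afshinmehr and Ashuri~\cite{AA} placed the optimal ratio between $0.7002$ and $0.70147$. Feldman and Molina~\cite{FM} placed it between $\alpha\approx0.70042$ and about $0.70131$. These papers do not treat probing. We borrow several of their tools, as indicated below.

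\subsection{Preliminaries}

We use the offline optimum defined in~\cite{BSSX}. It sees the types of all buyers, but not the outcomes of unprobed edges. It probes adaptively in any order, and may alternate between buyers. Let $\OPT_k$ be its expected reward on $k$ i.i.d.\ buyers. An algorithm has ratio $\Gamma$ if $\E[\ALG]\ge\Gamma\cdot\OPT_n$ on every instance. Statements about the optimal ratio refer to the limit $n\to\infty$.

We describe our algorithms in the \emph{Poisson model}, where buyers of type $v$ arrive at rate $r_v$ during $[0,1]$. Throughout, $Z=(Z_u)_{u\in U}$ has independent exponential coordinates of mean one. We write $|x|$ for the sum of the coordinates of $x$, $\one_A$ for the indicator vector of $A$, and $c\one_A$ for a coordinatewise product. For Lipschitz $g$, integration by parts gives
\begin{equation}\label{eq:parts}
\E[g'(Z_u)]=\E[g(Z_u)]-g(0).
\end{equation}

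\xhdr{Benchmark Linear Program.}
A \emph{list} for $v$ is a sequence $\sigma=(u_1,\dots,u_k)$ of distinct neighbors of $v$, with $0\le k\le t_v$. Probing it in order sells $u_i$ with probability $x_{\sigma,u_i}=p_{u_iv}\prod_{j<i}(1-p_{u_jv})$. Set $x_{\sigma,u}=0$ for other items. Then $|x_\sigma|\le1$, and the expected reward is $w_\sigma=\sum_u w_{uv}x_{\sigma,u}$. Let $\mathcal L_v$ be the set of lists for $v$, where lists of different types are regarded as distinct. For capacities $c\in\R_{\ge0}^U$, define
\begin{equation}\label{eq:LP}
F(c)=\max\Big\{\sum_\sigma w_\sigma y_\sigma\ :\ \sum_{\sigma\in\mathcal L_v}y_\sigma=r_v\ \ \forall v,\quad \sum_\sigma y_\sigma x_{\sigma,u}\le c_u\ \ \forall u,\quad y\ge0\Big\}.
\end{equation}
By LP duality,
\begin{equation}\label{eq:dual}
F(c)=\min_{\pi\ge0}\Big\{c\cdot\pi+\sum_v r_vh_v(\pi)\Big\},\qquad h_v(\pi)=\max_{\sigma\in\mathcal L_v}\,(w_\sigma-\pi\cdot x_\sigma).
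\end{equation}
The function $F$ is nondecreasing, concave and piecewise linear, with $F(0)=0$.

As in~\cite{BGMS,BMR}, the LP is solvable in polynomial time by the ellipsoid method. Separation for the dual amounts to computing $h_v$, which is done by sorting the items by $w_{uv}-\pi_u$ and applying dynamic programming~\cite{PGR}.

Earlier work compares the algorithm with $F(\one_U)$. That comparison cannot give more than $1-1/e$, as one item and one certain buyer type of rate one already show. We compare with $\E[F(Z)]$ instead.

\xhdr{Our Contributions.}
Section~\ref{sec:offline} proves that $\E[F(Z)]$ is a valid benchmark. This extends the identity of~\cite{DFM}, as an inequality, to adaptive probing. In Sections~\ref{sec:frame} and~\ref{sec:lb} we obtain the following bounds on the optimal ratio.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Instances (all with arbitrary timeouts) & Algorithm & Hardness\\ \hline
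General & $0.671$ (Corollary~\ref{cor:main}) & $\alpha$ (Theorem~\ref{thm:hard})\\
$p_{uv}=p_v$ on every edge & $\alpha$ (Theorem~\ref{thm:sub}) & $\alpha$ (Theorem~\ref{thm:hard})\\
$w_{uv}=w_u$ on every edge & $1-e^{1-e}$ (Theorem~\ref{thm:item}) & $1-e^{1-e}$ \cite{CGPV}\\ \hline
\end{tabular}
\end{center}

With exactly $n$ buyers, each algorithm loses at most an additive $n^{-1/2}$ in the ratio. Theorem~\ref{thm:sub} also gives $\alpha$ for buyers with timeout one (the stochastic rewards model), for buyers with no timeout, and in the limit of rare purchases. We do not close the gap between $0.671$ and $\alpha$ for general instances.

\section{Offline Benchmark}\label{sec:offline}

\begin{theorem}\label{thm:bench}
If $K$ is Poisson with mean $n$, then $\E[\OPT_K]\le\E[F(Z)]$.
\end{theorem}

The proof expands $\E[F(Z)]$ as a Poisson average over buyer counts. We show that the coefficients satisfy the Bellman inequalities of the offline problem. The volume computation in Step~2 is of the kind used to compute mixed volumes from mixed subdivisions~\cite{HS}.

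\begin{proof}
A partly served buyer has a \emph{state} $s=(v,D,k)$, consisting of its type, its unprobed neighbors, and its number of remaining probes. Let $\mathcal S$ be the finite set of states. Fix $A\subseteq U$. A list for $s$ now consists of at most $k$ distinct items of $D\cap A$. Define $h_s^A$ from these lists as in~\eqref{eq:dual}. Then $h_s^A\ge0$. If $k\ge1$, $u\in D\cap A$ and $s'=(v,D-u,k-1)$, then placing $u$ in front of a list for $s'$ shows that
\begin{equation}\label{eq:step}
h_s^A(\pi)\ge p_{uv}(w_{uv}-\pi_u)+(1-p_{uv})h_{s'}^A(\pi).
\end{equation}

Let $F_A(\lambda,c)$ be the value of~\eqref{eq:LP} with items $A$, with states in place of types, and with rates $\lambda\in\R_{\ge0}^{\mathcal S}$. It is Lipschitz in $(\lambda,c)$. Put $f_A(\lambda)=\E[F_A(\lambda,Z)]$, with $Z$ restricted to $A$. Setting $c_u=0$ turns $F_A$ into $F_{A-u}$, because deleting $u$ from a list with $x_{\sigma,u}=0$ does not change $x_\sigma$.

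\smallskip\noindent\emph{Step 1: bases.}
Add a slack variable for each item. The constraint matrix has full row rank, since the empty lists and the slacks form an identity matrix. Every basis $B$ contains at least one list for each state $s$, say $d_s+1$ of them.

Fix $\lambda$ with all coordinates positive. Write the basic list variables of $s$ as $y_\sigma=\lambda_s\zeta_{s,\sigma}$, where $\sum_\sigma\zeta_{s,\sigma}=1$. Write the basic slacks as $\xi_u$. The item constraints read
\begin{equation}\label{eq:param}
c=\sum_s\lambda_s\sum_\sigma\zeta_{s,\sigma}x_\sigma+\sum_u\xi_u\one_{\{u\}}.
\end{equation}
Since $B$ is nonsingular, this is an affine bijection from the pairs $(\zeta,\xi)$ onto $\R^A$. Its Jacobian is $C_B\prod_s\lambda_s^{d_s}$, where $C_B>0$ does not depend on $\lambda$. Each basic variable is either a positive constant or a nonconstant affine function of $c$. So for almost every $c$, no basic variable of any basis vanishes.

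Add $\varepsilon,\varepsilon^2,\varepsilon^3,\dots$ to the objective coefficients of the columns. For small $\varepsilon>0$, every nonbasic reduced cost of every basis is nonzero. Moreover, the family $\mathcal B$ of bases that are dual feasible for the perturbed objective consists of bases that are dual feasible for the original one.

For each $c\ge0$, some $B\in\mathcal B$ is primal feasible. The basic solution of any such $B$ is the unique perturbed optimum, and for almost every $c$ its support determines $B$. Hence the probabilities
\[
P_B(\lambda)=\Pr[B\text{ is primal feasible at }(\lambda,Z)],\qquad B\in\mathcal B,
\]
sum to one.

Let $\pi^B$ be the dual item prices of $B$ for the original objective. The dual variable of state $s$ equals $h_s^A(\pi^B)$, since all its constraints hold and a basic one is tight. Where the basic variables of $B$ are positive, $F_A$ is locally linear and its gradient is this dual solution. Dominated convergence and~\eqref{eq:parts} therefore give
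\begin{equation}\label{eq:grad}
\frac{\partial f_A}{\partial\lambda_s}(\lambda)=\sum_{B\in\mathcal B}P_B(\lambda)\,h_s^A(\pi^B),\qquad
f_A(\lambda)-f_{A-u}(\lambda)=\sum_{B\in\mathcal B}P_B(\lambda)\,\pi_u^B .
\end{equation}

\smallskip\noindent\emph{Step 2: nonnegative coefficients.}
Integrate the density $e^{-|c|}$ over $\zeta,\xi\ge0$ using~\eqref{eq:param}. Each slack integrates to one, so
\[
e^{|\lambda|}P_B(\lambda)=C_B\prod_s\ \lambda_s^{d_s}\int\exp\Big(\lambda_s\Big(1-\sum_\sigma\zeta_{s,\sigma}|x_\sigma|\Big)\Big)\,d\zeta_s ,
\]
where $\zeta_s$ ranges over a $d_s$-dimensional simplex. Because $|x_\sigma|\le1$, the right side is an entire function with nonnegative Taylor coefficients. In multi-index notation, we may write
\[
P_B(\lambda)=e^{-|\lambda|}\sum_{N\in\mathbb Z_{\ge0}^{\mathcal S}}\kappa_B(N)\frac{\lambda^N}{N!},\qquad\kappa_B(N)\ge0 .
\]
Since $f_A(0)=0$, we have $f_A(\lambda)=\int_0^1\lambda\cdot\nabla f_A(t\lambda)\,dt$. By~\eqref{eq:grad}, $f_A$ is the restriction of an entire function. Define $\Phi_A$ by
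\begin{equation}\label{eq:Phi}
f_A(\lambda)=e^{-|\lambda|}\sum_N\Phi_A(N)\frac{\lambda^N}{N!}.
\end{equation}
By continuity this holds for all $\lambda\ge0$. Let $e_s$ be the unit vector of state $s$. Comparing coefficients in~\eqref{eq:grad} yields
\begin{equation}\label{eq:coef}
\Phi_A(N+e_s)-\Phi_A(N)=\sum_B\kappa_B(N)\,h_s^A(\pi^B),\qquad
\Phi_A(N)-\Phi_{A-u}(N)=\sum_B\kappa_B(N)\,\pi_u^B .
\end{equation}

\smallskip\noindent\emph{Step 3: the Bellman inequalities.}
We claim that, with unsold items $A$ and $M_s$ unmatched buyers in each state $s$, no offline strategy earns more than $\Phi_A(M)$ in expectation. We use induction on the total number of remaining probes.

Stopping earns zero, and $\Phi_A(M)\ge\Phi_A(0)=0$ by~\eqref{eq:coef}. Otherwise the strategy first offers some $u$ to a buyer in some state $s=(v,D,k)$. Write $M=N+e_s$ and $p=p_{uv}$. By induction, \eqref{eq:coef} and~\eqref{eq:step}, its expected reward is at most
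\begin{align*}
&p\big(w_{uv}+\Phi_{A-u}(N)\big)+(1-p)\Phi_A(N+e_{s'})\\
&\qquad=\Phi_A(N)+\sum_B\kappa_B(N)\Big(p(w_{uv}-\pi_u^B)+(1-p)h_{s'}^A(\pi^B)\Big)\\
&\qquad\le\Phi_A(N)+\sum_B\kappa_B(N)\,h_s^A(\pi^B)=\Phi_A(M).
\end{align*}
This proves the claim.

Finally, let $\lambda$ equal $r_v$ on the initial state of each type $v$, and zero elsewhere. The type counts of $K$ buyers are independent Poisson variables with these means. By the claim and~\eqref{eq:Phi}, $\E[\OPT_K]\le f_U(\lambda)=\E[F(Z)]$.
\end{proof}

The following consequence, proved in Appendix~\ref{app:n}, lets us work in the Poisson model.

\begin{lemma}\label{lem:n}
A Poisson-model algorithm with $\E[\ALG]\ge\Gamma\,\E[F(Z)]$, where $0\le\Gamma\le1$, yields an algorithm for $n$ buyers with ratio $\Gamma-n^{-1/2}$.
\end{lemma}

We also need to remove items from an LP solution without harming the other items.

\begin{lemma}\label{lem:drop}
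For each $c\ge0$ there are numbers $W_u(c)\ge0$, summing to $F(c)$, such that $F(c\one_A)\ge\sum_{u\in A}W_u(c)$ for all $A\subseteq U$. Moreover, $W_u(c)\le c_u\max_v w_{uv}$.
\end{lemma}

\begin{proof}
Take the lexicographically first optimal solution, and let $W_u(c)$ be the reward it collects from $u$. We use simulated probes, as in~\cite{AGM,BSSX}. Whenever a list for $v$ reaches an item $u\notin A$, stop with probability $p_{uv}$, and otherwise skip $u$. This replaces each list by a mixture of lists inside $A$. It preserves the sale probability of every item in $A$.
\end{proof}

\section{Attenuation Framework}\label{sec:frame}

An item is \emph{safe} if it has been neither sold nor discarded. Let $A_t$ be the set of safe items at time $t$. The framework has one parameter, a bounded function $\rho:[0,1]\to\R_{\ge0}$, which we always choose independently of the instance. It is the policy of Feldman and Molina~\cite{FM}, with their transportation problem replaced by~\eqref{eq:LP}. Its third step is a continuous-time form of the vertex-attenuation of~\cite{BSSX}.

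\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm $\ATTN[\rho]$.} At each time $t$:
\begin{enumerate}
\item Let $y$ be an optimal solution of~\eqref{eq:LP} for $c=\rho(t)\one_{A_t}$, chosen by a fixed rule. Put $\ell_u=\sum_\sigma y_\sigma x_{\sigma,u}$.
\item If a buyer of type $v$ arrives, draw $\sigma\in\mathcal L_v$ with probability $y_\sigma/r_v$ and probe it in order.
\item Discard each safe item $u$ at rate $\rho(t)-\ell_u$.
\end{enumerate}
\end{minipage}}
\end{center}

Step~3 is implemented by thinning one Poisson clock of rate $\sup\rho$ per item. The LP is needed only when a buyer arrives or a clock rings, so it is solved $O(n+|U|)$ times in expectation. We ignore the precision needed to represent real times and rates.

\begin{lemma}\label{lem:attn}
Let $q(t)=\exp(-\int_0^t\rho)$. Under $\ATTN[\rho]$, items are safe at time $t$ independently with probability $q(t)$, and
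\[
\E[\ALG]=\int_0^1\E\big[F(\rho(t)\one_{A_t})\big]\,dt .
\]
Now fix $t$. Let $(I_u,Y_u)\in\{0,1\}\times\R_{\ge0}$ be independent pairs with $\E[I_u]=q(t)$, $\E[Y_u]=\rho(t)q(t)$, and $Y_u=0$ whenever $I_u=0$. Then $\E[G(\rho(t)\one_{A_t})]\ge\E[G(Y)]$ for every nonnegative concave $G$.
\end{lemma}

\begin{proof}
Each event removes at most one item. Whatever the safe set is, a safe item $u$ is sold at rate $\ell_u$ and discarded at rate $\rho(t)-\ell_u$. So $A_t$ has the transition rates of independent removals at rate $\rho(t)$. Reward accrues at expected rate $\sum_\sigma w_\sigma y_\sigma=F(\rho(t)\one_{A_t})$.

For the last statement, $I$ has the law of $\one_{A_t}$ and $\E[Y\mid I]=\rho(t)I$. Apply Jensen's inequality conditionally on $I$.
\end{proof}

\subsection{General Instances}

The analysis in~\cite{FM} uses a property of transportation problems: raising the capacity of an item never lowers the flow on one of its edges. LP~\eqref{eq:LP} is not a transportation problem, and we avoid this property. We keep each capacity $Z_u$ either whole or not at all, and choose the times at which it is kept.

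A \emph{plan} is a measurable function $a:[0,\infty)\times[0,1]\to[0,1]$ such that $q(t):=\E[a(Z_u,t)]$ satisfies
\begin{equation}\label{eq:plan}
q(t)=1-\int_0^t\E[Z_u\,a(Z_u,t')]\,dt'\qquad\text{and}\qquad q(1)>0 .
\end{equation}
Its rate is $\rho(t)=\E[Z_u\,a(Z_u,t)]/q(t)$. This is at most $1/q(1)$, and $q(t)=\exp(-\int_0^t\rho)$.

\begin{theorem}\label{thm:plan}
Suppose a plan with rate $\rho$ satisfies $\int_0^1a(z,t)\,dt\ge\Gamma$ for all $z$. Then $\ATTN[\rho]$ earns at least $\Gamma\,\E[F(Z)]$ in expectation.
\end{theorem}

\begin{proof}
Fix $t$. Given $Z$, let $I_u=1$ independently with probability $a(Z_u,t)$, and put $Y_u=I_uZ_u$. By Lemmas~\ref{lem:attn} and~\ref{lem:drop},
\[
\E[F(\rho(t)\one_{A_t})]\ge\E[F(Y)]\ge\sum_u\E[I_uW_u(Z)]=\sum_u\E[a(Z_u,t)W_u(Z)] .
\]
Integrate over $t$, and use $W_u\ge0$ and $\sum_uW_u(Z)=F(Z)$.
\end{proof}

The plan $a(z,t)=e^{-t}$ gives $1-1/e$. We do better by favoring small capacities early and large capacities late, which keeps items safe for longer.

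\begin{corollary}\label{cor:main}
Online Stochastic Matching with Timeouts has a polynomial-time algorithm with competitive ratio $0.671-n^{-1/2}$.
\end{corollary}

\begin{proof}
Divide the values $z$ into classes $1,2,3,4$, according to whether $e^{-z}$ lies in $(0,0.1]$, $(0.1,0.3]$, $(0.3,0.56]$ or $(0.56,1]$. The class probabilities are $(\mu_j)=(0.1,\,0.2,\,0.26,\,0.44)$. Let $M_j=\E[Z_u\one\{Z_u\in\text{class }j\}]$. This is the increment of $x(1-\ln x)$ over the $j$th interval, so
\[
(M_j)\approx(0.330259,\ 0.330933,\ 0.223507,\ 0.115302).
\]
For a set $J$ of classes, write $\mu_J$ and $M_J$ for the corresponding sums.

The plan has five phases. Each has a set $J$ of \emph{full} classes and one \emph{partial} class $j$. We set $a=1$ on the full classes, $a=(q(t)-\mu_J)/\mu_j$ on class $j$, and $a=0$ elsewhere. Here $q$ is continuous, $q(0)=1$, and within the phase
\[
-q'=\varphi:=M_J+\frac{M_j}{\mu_j}(q-\mu_J).
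\]
Thus $\E[a(Z_u,t)]=q(t)$ and $\E[Z_u\,a(Z_u,t)]=-q'(t)$, as~\eqref{eq:plan} requires.

Within a phase, $\varphi'=-(M_j/\mu_j)\varphi$. So the duration $T$ of the phase and the integral of $a$ for its partial class are
\[
T=\frac{\mu_j}{M_j}\ln\frac{\varphi_{\rm start}}{\varphi_{\rm end}},\qquad
\int a\,dt=\frac{q_{\rm start}-q_{\rm end}-M_JT}{M_j}.
\]
The first four phases end when $q$ reaches $0.9$, $0.757$, $0.627$ and $0.56$. The fifth ends at time $1$. The formulas give the following values, each accurate to within $10^{-5}$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$q$ & full & partial & $\varphi$ & $T$ & $\int a\,dt$, partial class\\ \hline
$1\to0.9$ & $2,3,4$ & $1$ & $1\to0.66974$ & $0.12138$ & $0.05665$\\
$0.9\to0.757$ & $3,4$ & $2$ & $0.66974\to0.43312$ & $0.26342$ & $0.16243$\\
$0.757\to0.627$ & $1,4$ & $3$ & $0.63210\to0.52035$ & $0.22632$ & $0.13048$\\
$0.627\to0.56$ & $1,2$ & $4$ & $0.74688\to0.72932$ & $0.09078$ & $0.06052$\\
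$0.56\to0.32735$ & $1,2$ & $3$ & $0.88470\to0.68470$ & $0.29811$ & $0.15904$\\ \hline
\end{tabular}
\end{center}

In every row $\mu_J\le q\le\mu_J+\mu_j$, so $0\le a\le1$. For each class, add the durations of the phases where it is full and the last column of the phases where it is partial. To four decimals, the totals are $0.6718$, $0.6727$, $0.6743$ and $0.6716$. All exceed $0.671$, so Theorem~\ref{thm:plan} and Lemma~\ref{lem:n} apply.
\end{proof}

\subsection{Instances with Substitutable Items}\label{sec:sub}

We now define $\alpha$. The following is shown in~\cite[Section~3]{FM}. We have reversed time in their equation~(4) and written its outer integration variable as $e^{-z}$.

\begin{fact}[Feldman and Molina]\label{fact:alpha}
There is a unique $\alpha\in(0,1)$ for which some continuous $q:[0,1]\to[1-\alpha,1]$ satisfies $\int_0^1q=\alpha$ and
\[
q(t)=1-\int_0^\infty\Big(\alpha e^{-z}-\int_t^1\min\{q(t'),e^{-z}\}\,dt'\Big)^+dz .
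\]
\end{fact}

They evaluate $\alpha\approx0.70042$ numerically. In this subsection and in Section~\ref{sec:lb}, $q$ is the function of Fact~\ref{fact:alpha}.

Since $\min\{q,e^{-z}\}\ge qe^{-z}>0$, each $z\ge0$ has a unique $\tau(z)\in[0,1)$ with
\begin{equation}\label{eq:tau}
\int_{\tau(z)}^1\min\{q(t),e^{-z}\}\,dt=\alpha e^{-z}.
\end{equation}
Multiplying by $e^z$ shows that $\tau$ is continuous and nondecreasing. The positive part in Fact~\ref{fact:alpha} equals $\int_0^t\one\{\tau(z)<t'\}\min\{q(t'),e^{-z}\}\,dt'$. Hence $q(0)=1$, $q$ is Lipschitz, and almost everywhere
\begin{equation}\label{eq:qprime}
-q'(t)=\int_0^\infty\one\{\tau(z)<t\}\min\{q(t),e^{-z}\}\,dz .
\end{equation}
Let $\rho^*(t)$ be the right side divided by $q(t)$. It is at most $1/(1-\alpha)$.

\begin{theorem}\label{thm:sub}
Let $0\le\delta<1$. Suppose each type $v$ satisfies at least one of the following:
\begin{enumerate}
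\item[(a)] all its edges have the same probability $p_v$;
\item[(b)] $t_v$ is at least its number of neighbors;
\item[(c)] any $t_v-1$ or fewer of its edge probabilities sum to at most $\delta$.
\end{enumerate}
Then $\ATTN[\rho^*]$ earns at least $(1-\delta)\alpha\,\E[F(Z)]$ in expectation.
\end{theorem}

A type with $t_v=1$ satisfies (c) with $\delta=0$.

\begin{proof}
Call $g$ \emph{submodular} if $g(x\vee x')+g(x\wedge x')\le g(x)+g(x')$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.

Fix $v$, and let $S_b(\pi)$ be the set of its neighbors with $w_{uv}-\pi_u>b$. In cases (a) and (b), consider probing the items with $w_{uv}>\pi_u$ in decreasing order of $w_{uv}-\pi_u$. This maximizes the probability of a sale in $S_b(\pi)$ for all $b\ge0$ at once. So in these two cases, respectively,
\[
h_v(\pi)=\int_0^\infty\Big(1-(1-p_v)^{\min\{t_v,|S_b(\pi)|\}}\Big)db,\qquad
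h_v(\pi)=\int_0^\infty\Big(1-\prod_{u\in S_b(\pi)}(1-p_{uv})\Big)db ,
\]
and we put $\bar h_v=h_v$. In case (c) we put
\[
\bar h_v(\pi)=\int_0^\infty\min\big\{t_v,\ |\{u:p_{uv}(w_{uv}-\pi_u)>b\}|\big\}\,db .
\]
This is the sum of the $t_v$ largest values $p_{uv}(w_{uv}-\pi_u)^+$. Under (c), each position of a list is reached with probability at least $1-\delta$. So $(1-\delta)\bar h_v\le h_v\le\bar h_v$ in all three cases.

Each integrand is a submodular set function of a threshold set. Passing to $\pi\wedge\pi'$ and $\pi\vee\pi'$ takes the union and the intersection of these sets. Hence $\bar h_v$ is submodular.

Define $G(c)=\min_{\pi\ge0}\{c\cdot\pi+\sum_vr_v\bar h_v(\pi)\}$. It is concave and nondecreasing, with $G(0)=0$. By~\eqref{eq:dual}, $(1-\delta)G\le F\le G$. It is also submodular, by a standard argument~\cite{Topkis}. Indeed, let $\pi,\pi'$ be optimal for $c,c'$. Use the prices $\pi\wedge\pi'$ for $c\vee c'$ and $\pi\vee\pi'$ for $c\wedge c'$, and note that
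\[
(c\vee c')\cdot(\pi\wedge\pi')+(c\wedge c')\cdot(\pi\vee\pi')\le c\cdot\pi+c'\cdot\pi' .
\]

We use the truncated capacities of~\cite{FM}. Let $\theta(t)=\sup\{z:\tau(z)<t\}$, with $\sup\emptyset=0$, and set
\[
I_u^t=\one\{e^{-Z_u}\le q(t)\},\qquad Y_u^t=I_u^t\min\{Z_u,\theta(t)\}.
\]
Then $\Pr[Y_u^t>z]=\one\{\tau(z)<t\}\min\{q(t),e^{-z}\}$. Integrating over $z$ gives $\E[Y_u^t]=\rho^*(t)q(t)$, so Lemma~\ref{lem:attn} applies. Integrating over $t$ gives $\alpha e^{-z}$ by~\eqref{eq:tau}. So for uniformly random $t$, the law of $Y_u^t$ is a mixture of the law of $Z_u$, with weight $\alpha$, and a point mass at zero.

Number the items $1,2,\dots$, and put
\[
g_u(z)=\E\big[G(Z_1,\dots,Z_{u-1},z,0,\dots,0)-G(Z_1,\dots,Z_{u-1},0,0,\dots,0)\big].
\]
Then $g_u(0)=0$ and $\sum_u\E[g_u(Z_u)]=\E[G(Z)]$.

Build $Y^t$ from zero, one coordinate at a time. Since $Y^t\le Z$ and $G$ is submodular, replacing the earlier coordinates by those of $Z$ cannot increase the $u$th increment of $G$. Also, $Y_u^t$ is independent of $Z_1,\dots,Z_{u-1}$. Thus $\E[G(Y^t)]\ge\sum_u\E[g_u(Y_u^t)]$. Lemma~\ref{lem:attn} now gives
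\[
\frac{\E[\ALG]}{1-\delta}\ge\int_0^1\E[G(Y^t)]\,dt\ge\sum_u\int_0^1\E[g_u(Y_u^t)]\,dt=\alpha\,\E[G(Z)]\ge\alpha\,\E[F(Z)].\qedhere
\]
\end{proof}

This proof does not extend to all instances, because $F$ need not be submodular. Take one type with rate $1$ and timeout $2$. Let items $1,2,3,4$ have $(p,w)$ equal to $(\frac12,1)$, $(\frac12,1)$, $(1,1)$ and $(\frac1{10},2)$. With unit capacities, adding item $4$ to $\{1,2\}$ leaves $F$ at $\frac34$. Adding it to $\{1,2,3\}$ raises $F$ from $1$ to $1.1$.

\subsection{Extension to Item Weights}

When each item has a single price, no discarding is needed, and the probabilities and timeouts may be arbitrary. The rate $e^t$ and the potential below are those of Afshinmehr and Ashuri~\cite{AA} for matching with free disposal. We check that their argument applies to LP~\eqref{eq:LP}. A related guarantee for scheduling over general convex regions appears in~\cite{DFM}.

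\begin{theorem}\label{thm:item}
Suppose $w_{uv}=w_u$ on every edge. Then $\ATTN[\rho]$ with $\rho(t)=e^t$ and without Step~3 earns at least $(1-e^{1-e})\,\E[F(Z)]$ in expectation.
\end{theorem}

\begin{proof}
For $b\ge0$ let $H(b,A)=\E[F(b\one_A+Z\one_A)]$. For $u\in A$, let $D_u\ge0$ be the decrease in this expectation when $Z_u$ is replaced by zero. By~\eqref{eq:parts} and Lemma~\ref{lem:drop},
\[
\partial_bH(b,A)=\sum_{u\in A}D_u,\qquad H(b,A)-H(b,A-u)\le D_u+bw_u .
\]
At time $t$, take $b=e^t-1$ and $A=A_t$. Jensen's inequality gives $H(b,A)\le F(e^t\one_A)=\sum_uw_u\ell_u$.

Let $\psi(t)=e^{-t}(1-\exp(e^t-e))$. Then $\psi\ge0$ and $\psi'=b\psi-1\le0$. Consider the reward earned so far plus $\psi(t)H(b,A)$. Since $\ell_u\le e^t$, its expected rate of change is at least
\[
\sum_{u\in A}w_u\ell_u+\psi'H+\psi e^t\sum_{u\in A}D_u-\psi\sum_{u\in A}\ell_u(D_u+bw_u)\ \ge\ (1-b\psi)\Big(\sum_{u\in A}w_u\ell_u-H\Big)\ \ge\ 0 .
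\]
It equals $(1-e^{1-e})\,\E[F(Z)]$ at time $0$, and the total reward at time $1$.
\end{proof}

\begin{corollary}
If rewards depend only on the item, the optimal competitive ratio for Online Stochastic Matching with Timeouts is $1-e^{1-e}$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:item} and Lemma~\ref{lem:n} give the algorithm. By~\cite{CGPV}, no larger ratio is possible for known i.i.d.\ arrivals, even when all weights and probabilities equal one.
\end{proof}

\section{Lower Bound for Online Algorithms}\label{sec:lb}

With deterministic edges, it is not known whether $\alpha$ is optimal. Timeouts let us realize the expression $\min\{q,e^{-z}\}$ directly, through a buyer who likes every item but looks at only an $e^{-z}$ fraction of them. Our choice of weights adapts the pricing argument of~\cite[Section~4.2]{FM}.

\begin{theorem}\label{thm:hard}
For every $\varepsilon>0$ there are instances with arbitrarily large $n$ on which every online algorithm has $\E[\ALG]\le(\alpha+\varepsilon)\OPT_n$. These instances have a complete graph, a single probability on all edges, and integral arrival rates.
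\end{theorem}

\begin{proof}
\emph{Prices.}
Let $q$ and $\tau$ be as in Section~\ref{sec:sub}. Let $k(t,t')$ be the length of the set $\{z\in[0,-\ln q(t)]:\tau(z)<t'\}$. This kernel is nonnegative and bounded. So successive substitution gives a bounded solution $\beta\ge1$ of
\[
\beta(t)=1+\int_0^tk(t,t')\beta(t')\,dt' .
\]
Put $P(t)=\int_t^1\beta$ and $w(z)=P(\tau(z))$. The function $w$ is bounded, continuous and nonincreasing. Define
\[
\Lambda=1+\int_0^\infty w(z)e^{-z}dz,\qquad
\Psi_t(x)=x+\int_0^\infty\min\{x,e^{-z}\}\,(w(z)-P(t))^+dz .
\]
The function $\Psi_t$ is concave. Since $(w(z)-P(t))^+=\int_0^t\one\{\tau(z)<t'\}\beta(t')\,dt'$, its derivative at $q(t)$ is
\[
1+\int_0^{-\ln q(t)}(w(z)-P(t))^+dz=\beta(t).
\]
Therefore
\begin{equation}\label{eq:tangent}
\Psi_t(x)-\beta(t)x\le\Psi_t(q(t))-\beta(t)q(t)\qquad\text{for all }x\in[0,1].
\end{equation}
Integration by parts gives $P(0)-\int_0^1\beta q=-\int_0^1Pq'$. Also, $w(z)>P(t)$ exactly when $\tau(z)<t$. Using~\eqref{eq:qprime} and then~\eqref{eq:tau}, we get
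\begin{equation}\label{eq:value}
P(0)+\int_0^1\big(\Psi_t(q(t))-\beta(t)q(t)\big)dt
=\int_0^1q+\int_0^\infty w(z)\int_{\tau(z)}^1\min\{q(t),e^{-z}\}\,dt\,dz=\alpha\Lambda .
\end{equation}

\smallskip\noindent\emph{The instance.}
Fix $\Delta\in(0,1)$ and positive integers $L,m,R$. There are $m$ items and types $j=0,\dots,L$, each adjacent to every item. Every type has rate $R$, so $n=(L+1)R$. Every edge has probability $p=\Delta/R$. Type $j$ has timeout $t_j=\lfloor me^{-j\Delta}\rfloor$. Its edges have weight $w_j=w(j\Delta)$ for $j\ge1$, and $w_0=1/\Delta$.

\smallskip\noindent\emph{Online reward.}
Let $X_i$ be the unsold fraction before round $i$. Put $X(t)=X_i$ for $t$ in $J_i=[\frac{i-1}n,\frac in)$. Charge $P(\frac{i-1}n)$ for a sale in round $i$.

A buyer of type $j$ purchases with probability at most $pm\min\{X_i,e^{-j\Delta}\}$. Given the past, the expected reward minus the charge in round $i$ is therefore at most
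\[
\frac mn\sum_{j=0}^L\Delta\min\{X_i,e^{-j\Delta}\}\Big(w_j-P\big(\tfrac{i-1}n\big)\Big)^+\le m\int_{J_i}\Psi_t(X_i)\,dt .
\]
To see the inequality, note that $P(\frac{i-1}n)\ge P(t)$ on $J_i$. The term $j=0$ is at most $X_i$. By monotonicity, the term $j\ge1$ is at most the part of the integral in $\Psi_t$ over $[(j-1)\Delta,j\Delta]$.

By summation by parts, the charges total at most
\[
m\sum_{i=1}^nP\big(\tfrac in\big)(X_i-X_{i+1})+\frac{m\sup\beta}n
=m\Big(P(0)-\int_0^1\beta(t)X(t)\,dt+\frac{\sup\beta}n\Big).
\]
Adding the two bounds and applying~\eqref{eq:tangent} and~\eqref{eq:value} gives
\begin{equation}\label{eq:online}
\E[\ALG]\le m\Big(\alpha\Lambda+\frac{\sup\beta}n\Big).
\end{equation}

\smallskip\noindent\emph{Offline reward.}
Serve the types in the order $0,1,\dots,L$. Stage $j$ starts with a set $T_j$ of at most $t_j$ unsold items, where $T_0=U$. Each buyer of type $j$ is offered all unsold items of $T_j$ until a purchase occurs. Then $T_{j+1}$ consists of $t_{j+1}$ of the survivors, or all of them if fewer remain.

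First let $R\to\infty$. The number of buyers of each type, divided by $R$, tends to one in probability. While $d$ items remain, the number of buyers until the next sale is geometric with parameter $1-(1-p)^d$. Divided by $R$, it converges to an exponential variable of rate $d\Delta$. So in the limit, given $|T_j|$, the number of survivors of stage $j$ is binomial with parameters $|T_j|$ and $e^{-\Delta}$.

Next let $m\to\infty$. By induction and the law of large numbers, $|T_j|/m\to e^{-j\Delta}$ in probability. By bounded convergence, the expected reward per item tends to
\[
(1-e^{-\Delta})\Big(\frac1\Delta+\sum_{j=1}^Lw(j\Delta)e^{-j\Delta}\Big).
\]
This tends to $\Lambda$ as $L\to\infty$ and then $\Delta\to0$. So choosing $\Delta$, $L$, $m$ and $R$ in this order makes $\OPT_n/m$ exceed any given number below $\Lambda$, for all large $R$. Together with~\eqref{eq:online}, this proves the theorem.
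\end{proof}

Theorem~\ref{thm:hard}, Theorem~\ref{thm:sub} and Lemma~\ref{lem:n} together give the following.

\begin{corollary}
If each type has a single probability on its edges, the optimal competitive ratio for Online Stochastic Matching with Timeouts is $\alpha$. This holds for both integral and arbitrary arrival rates.
\end{corollary}

With integral rates and deterministic edges, the ratio $0.705$ is achievable~\cite{BSSX2}. So under integral rates, probing makes the problem strictly harder.

\section{Conclusion and Future Directions}

Exponential capacities bound the adaptive offline optimum, and attenuation against this benchmark passes $1-1/e$ on every instance. The main remaining question is whether $\alpha$ can be attained without the hypothesis of Theorem~\ref{thm:sub}. The obstacle is that a timeout combined with unequal probabilities can make two items complements. Our results also do not cover the two-sided timeouts of~\cite{BSSX}. There a single buyer can exhaust several items, whereas Theorem~\ref{thm:bench} and Lemma~\ref{lem:attn} both use that a buyer removes at most one.

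\appendix
\section{From Poisson Arrivals to $n$ Rounds}\label{app:n}

\begin{proof}[Proof of Lemma~\ref{lem:n}]
We follow the padding argument of~\cite[Corollary~1.5]{FM}.

The sequence $\OPT_k$ is nondecreasing, since buyers may be ignored. Also, $\OPT_k/k$ is nonincreasing. Indeed, given $k<k'$ buyers, insert $k'-k$ simulated buyers at uniformly random positions and run the optimal strategy for $k'$ buyers. Withhold any item sold to a simulated buyer. The run is independent of which positions are real, so the real buyers yield a $k/k'$ share of the expected reward.

Now draw $K$ from the Poisson distribution with mean $n$, along with $K$ sorted uniform times in $[0,1]$. If $K\le n$, give these times to the first $K$ real buyers and ignore the others. If $K>n$, give a uniformly random $n$ of the times to the real buyers, in order, and simulate buyers at the remaining times. Run the Poisson-model algorithm on this sequence.

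Counting simulated sales, Theorem~\ref{thm:bench} shows that the expected reward is at least
\[
\Gamma\,\E[\OPT_K]\ge\Gamma\Big(1-\frac{\E[(n-K)^+]}n\Big)\OPT_n .
\]
Given $K>n$, the run is a feasible offline strategy for $K$ buyers. So the simulated sales contribute at most $(1-n/K)\OPT_K\le\frac{K-n}n\OPT_n$ in expectation. The real reward is therefore at least $(\Gamma-\E|K-n|/n)\,\OPT_n$ in expectation, and $\E|K-n|\le\sqrt n$.
\end{proof}

\end{document}
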